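# Acceleration survives constant relative gradient error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study smooth convex minimization when each gradient carries an unknown adversarial error of relative size $\delta$. Let $T=LR^2/\varepsilon$. For fixed $\delta>0$, the best known complexity was $O(T)$, the same order as gradient descent. We prove the bound $O(T^{1/2+O(\delta^{1/3})})$. With a recent lower bound of Vasin and Gasnikov, this shows that the optimal exponent for randomized span methods is $\frac12+\delta^{\Theta(1)}$. It also raises the error level at which Nesterov's $O(\sqrt T)$ complexity is attainable from $T^{-1/4}$ to $(\log T)^{-3}$, which is optimal up to the power of the logarithm. We further show that a polynomial speedup over gradient descent is possible for every $\delta<1$, and we determine the exact exponent for quadratics.

## 1. Introduction

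Let $f:\mathbb R^d\to\mathbb R$ be convex with $L$-Lipschitz gradient. Suppose it has a minimizer $x^*$ with $|x_0-x^*|\le R$. We can evaluate only a map $G$ satisfying

$$|G(x)-\nabla f(x)|\le\delta|\nabla f(x)|\quad\text{for all }x,\qquad 0\le\delta<1. \tag{1}$$

The map $G$ is fixed but otherwise arbitrary. For a target accuracy $\varepsilon$, put $T=LR^2/\varepsilon\ge1$. If $f$ is $\mu$-strongly convex, put $\kappa=L/\mu$.

Bello-Cruz, Gonçalves and Krislock [1], following Monteiro and Svaiter [2], showed that FISTA keeps its rate under relative errors in its subproblems. Their methods know the residual of each subproblem and use it to correct the extrapolation. Under (1) the error is unknown, and the question is how much acceleration remains.

### Previous results

Gradient descent tolerates every $\delta<1$ (Polyak [3]). The accelerated rate was obtained for $\delta=O(\kappa^{-1/2})$ in [4, 5, 6]. For $\delta$ bounded away from 1, the best known bounds are

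$$O\big((\sqrt\kappa+\delta^2\kappa)\log T\big)\qquad\text{and}\qquad O\big(\sqrt T+\delta^2T\big).$$

Vasin, Tyurin and Gasnikov [7] proved the first for $\delta\le1/3$. Tyurin, Pham, Khrulkov and Oseledets [8] proved both. For fixed $\delta>0$, neither improves on the order of gradient descent.

Vasin and Gasnikov [9] proved a lower bound for *span methods*, whose iterates lie in $x_0$ plus the span of the oracle answers. Let

$$\gamma(\delta)=\frac{\pi}{2(\pi-\arcsin\delta)}\ge\frac12+\frac{\delta}{2\pi}.$$

For each $N$ they construct a quadratic and an affine $G$ on which every span method has

$$|x_N-x^*|\ge R\Big(\frac{1-t}{1+t}\Big)^N,\qquad t=\Big(\frac{1-\delta}{(1+\delta)\kappa}\Big)^{\gamma(\delta)}. \tag{2}$$

This gives an $\Omega(T^{\gamma(\delta)})$ bound in the convex case. It also excludes the $\sqrt\kappa$ rate when $\delta\log\kappa\to\infty$. They leave open the gap between $\kappa^{-1/4}$ and $1/\log\kappa$, and whether (2) is sharp even for quadratics.

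### New results

All our methods are span methods, and all bounds are independent of the dimension.

**Theorem 1.** There are absolute constants $\delta_0,C>0$ such that, for $\delta\le\delta_0$, a randomized method finds $x$ with $\mathbb Ef(x)-f^*\le\varepsilon$ using at most
$$C\,T^{1/2+C\delta^{1/3}}$$
queries in expectation. If $f$ is strongly convex, $C\kappa^{1/2+C\delta^{1/3}}\log(2T)$ expected queries suffice.

In particular, the exact-gradient complexities $O(\sqrt T)$ and $O(\sqrt\kappa\log 2T)$ hold for $\delta=O(\log^{-3}T)$ and $\delta=O(\log^{-3}\kappa)$, respectively.

The instances in [9] do not depend on the method. By Markov's inequality, their lower bound therefore also applies to randomized span methods. The optimal exponent $p^*(\delta)$ of that class thus satisfies
$$\frac{\delta}{2\pi}\le p^*(\delta)-\frac12\le C\delta^{1/3}.$$

**Theorem 2.** For $0<\delta\le\delta_0$, a deterministic method needs $O_\delta(T^p)$ queries, or $O_\delta(\kappa^p\log 2T)$ under strong convexity, where
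$$p=\frac12+O\Big(\frac{\log\log(1/\delta)}{\log(1/\delta)}\Big).$$

**Theorem 3.** Let $\delta<1$ and $0<\beta<\arccos(\delta)/\pi$. Write $(1-z)^{-\beta}=\sum a_rz^r$. There are $\eta,c,C>0$, depending only on $\delta$ and $\beta$, with the following property. For strongly convex $f$ and $q=1-c\kappa^{-1/(1+\beta)}$, the method
$$x_{k+1}=x_k-\frac\eta L\sum_{r=0}^k a_rq^r\,G(x_{k-r})$$
satisfies $|\nabla f(x_N)|^2\le CL(f(x_0)-f^*)q^N$. For convex $f$, $O_{\delta,p}(T^p)$ queries suffice for every $p>\pi/(\pi+\arccos\delta)$.

The exponent in Theorem 3 can be taken below 1 for every $\delta<1$.

**Theorem 4.** For strongly convex quadratics and any oracle (1), a deterministic method achieves
$$|\nabla f(x_N)|\le C\log(e\kappa)\,LR\,\exp\big(-cN\kappa^{-\gamma(\delta)}\big).$$
Here $c,C$ depend only on $\delta$, and are absolute for $\delta\le\frac12$. Thus the linear rate in (2) is sharp up to a constant factor in the exponent.

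### Approach

Theorems 1 and 2 build long proximal steps recursively from short ones. The danger is that errors grow with the depth of the recursion. We avoid this with an invariant that charges only the *variance* of the oracle errors. The law of total variance then charges each error once, whatever the depth. To avoid losing a constant factor in cost at each level, we correct the accumulated gradient information only at rare random times.

The proximal residual and the inner loop adapt ideas from [2] and Nesterov's estimate sequences [10]. Randomized debiasing comes from Rhee and Glynn [11], and was applied to proximal points by Asi et al. [12]. Theorem 3 uses a multiplier of Zames–Falb type [13], as in [14, 4]. The filters in Theorems 3 and 4 follow Bode's idea of a constant-phase feedback loop.

## 2. Certificates and the recursive invariant

In Sections 2–5, $G$ is an **arbitrary** map unless (1) is invoked.

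A *certificate* is a finitely supported probability measure $\omega$ on $\mathbb R^d$. Associate with it

$$\ell(x)=\int\big[f(y)+\langle\nabla f(y),x-y\rangle\big]d\omega(y),\qquad \Delta=f-\ell\ge0,$$
$$v=\int\nabla f\,d\omega,\qquad m=\int G\,d\omega,\qquad e=m-v.$$

Subscripts and bars on $\omega$ carry over to these quantities. Certificates are used only in the analysis.

Fix positive parameters $\theta,\tau,\eta,A,B,Z$ with

$$\theta\le\tfrac1{100},\qquad \tau\le\tfrac\theta4,\qquad \eta\le\tfrac1{64},\qquad \tau A\ge1,\qquad B\ge10. \tag{3}$$

These imply $\eta+2\tau/B\le1/32$. Define
$$\Gamma(\omega)=A\operatorname{Var}_\omega(G-\nabla f)-B^{-1}\operatorname{Var}_\omega(G),$$
where $\operatorname{Var}$ is the mean squared distance from the mean. For a mixture $\omega=\sum\pi_i\omega_i$, the law of total variance gives

$$\Gamma(\omega)=\sum\pi_i\Gamma(\omega_i)+AW_e-W_m/B, \tag{4}$$

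where $W_e=\sum\pi_i|e_i-e|^2$ and $W_m=\sum\pi_i|m_i-m|^2$.

Replacing $G$ by $G-b$ shifts $m$ and $e$ by $-b$ and leaves $\Delta$ and $\Gamma$ unchanged. When we call a subroutine with such a shifted map, $m_i$ and $e_i$ will always refer to the caller's map.

We use two kinds of routine. Their guarantees must hold for every map $G$ and all inputs. Each call uses finitely many fresh independent coins.

**A step of size $h$** takes points $x,y$. It produces a point $x^+$, vectors $u,w$ and a certificate $\omega$, with $\mathbb Eu=\mathbb Ew=\mathbb Em$. Put
$$D=x^+-y,\qquad U=|u|^2+|u-m|^2,\qquad r=\Delta(x^+)-(1-\theta)\Delta(x)+\langle m,D\rangle,$$
$$\mathcal R=\frac rh+\frac U2+\frac{\theta|D|^2}{4h^2}+8Z|w-m|^2.$$
We require
$$\mathbb E\mathcal R\le\mathbb E\Gamma(\omega). \tag{S}$$
The vector $u$ will be a cheap estimate of $m$. The vector $w$ will be an accurate estimate, computed only on request.

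**A proximal routine of size $H$** takes a center $y$. It produces a point $x$, a vector $s$ and a certificate $\omega$, such that $\nu=m-s$ has mean zero. Put
$$E=\Delta(x)+\frac{|x-y+Hs|^2}{2H},\qquad \mathcal P=\frac EH+4|\nu|^2.$$
We require
$$\mathbb E\mathcal P\le\eta\,\mathbb E|s|^2+\tau\,\mathbb E\Gamma(\omega). \tag{P}$$

**Single-query routines.** Let $\omega$ be the point mass at $y$, so that $\Gamma=0$ and $\Delta(x)\le L|x-y|^2/2$.

- For $h\le h_0:=1/(2L)$, take $u=w=G(y)$ and $x^+=y-2hu$. Then $r\le-h|u|^2$, so $\mathcal R\le0$ and (S) holds.
- For $H\le2\eta/L$, take $s=G(y)$ and $x=y-Hs$. Then $\mathcal P\le\eta|s|^2$, so (P) holds.

For the output of a proximal routine and any vector $o$, we have
$$\Delta(x)+\langle s+o,x-y\rangle\le3E-\tfrac12H|s|^2+\tfrac32H|o|^2. \tag{5}$$
To see this, write $x-y=-Hs+\xi$ and apply Young's inequality to the three cross terms.

**Lemma 5.** Suppose (1) holds and $4AB\delta^2\le1$. A proximal routine of size $H$ centered at $y$ satisfies
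$$\mathbb Ef(x)-f^*\le2|y-x^*|^2/H.$$

*Proof.* Since $\delta\le\frac12$, we have $|G-\nabla f|\le2\delta|G|$. Hence
$$\Gamma+A|e|^2=A\int|G-\nabla f|^2d\omega-\frac{\operatorname{Var}_\omega G}{B}\le\frac{|m|^2}B.$$
By (P) and (3),
$$\mathbb E(\mathcal P+|e|^2)\le\tfrac1{32}\mathbb E(|s|^2+|\nu|^2).$$
Write $v=s+o$ with $o=\nu-e$. Since $\ell(x^*)\le f^*$, inequality (5) and Young's inequality give
$$f(x)-f^*\le\Delta(x)+\langle v,x-x^*\rangle\le3E-\tfrac14H|s|^2+\tfrac74H|o|^2+\frac{2|y-x^*|^2}H.$$
The first three terms on the right sum to at most $H\big[4(\mathcal P+|e|^2)-\frac14|s|^2-|\nu|^2\big]$. This has nonpositive expectation. ∎

## 3. From steps to a proximal routine

**Lemma 6.** Let $\tau\le16\alpha\le\theta/4$. A proximal routine of size $H$ can be built from one proximal call of size $H/4$ and
$$n=\lceil\alpha^{-1}\log(2/\eta)\rceil$$
steps of size $h=16\alpha^2H$, provided that either $16\alpha=\tau$ or the steps are single-query steps. The outputs $w$ of the steps are not used.

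*Proof.* Translate the center to 0. Let $(x_0,s_0,\omega_0)$ be the output of the call of size $H_0=H/4$ at this center. Put
$$\bar\omega_0=\omega_0,\qquad \rho_i=3(1-\alpha)^i,\qquad b_i=\frac{s_i}{1+\rho_i}.$$

For $i=1,\dots,n$, let $a_i=-Hb_{i-1}-x_{i-1}$. Call the step with the map $G-b_{i-1}$ and inputs $(x_{i-1},\,x_{i-1}+\alpha a_i)$. Denote its outputs $x^+,u,\omega$ by $x_i,d_i,\omega_i$, and set
$$s_i=(1-\alpha)s_{i-1}+\alpha(b_{i-1}+d_i),\qquad \bar\omega_i=(1-\alpha)\bar\omega_{i-1}+\alpha\omega_i.$$
Return $(x_n,s_n,\bar\omega_n)$. The mixture weights in $\bar\omega_n$ are $\pi_0=(1-\alpha)^n\le\eta/2$ and $\pi_i=\alpha(1-\alpha)^{n-i}$ for $i\ge1$.

Let $\hat m_i=m_i-b_{i-1}$ and $\nu_i=\bar m_i-s_i$. Then
$$\nu_i=(1-\alpha)\nu_{i-1}+\alpha(\hat m_i-d_i). \tag{6}$$
The last term has conditional mean zero, so $\mathbb E\nu_n=0$. Note that $U_i=|d_i|^2+|d_i-\hat m_i|^2$.

**One iteration.** Define
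$$\Phi_i=\bar\Delta_i(x_i)+\langle s_i,x_i\rangle+\frac{|x_i|^2}{2H}+\frac{H|s_i|^2}{2(1+\rho_i)}.$$
Fix $i$ and abbreviate
$$x=x_{i-1},\quad b=b_{i-1},\quad J=x_i-x=\alpha a_i+D_i,\quad o=\nu_{i-1}+e_i-\bar e_{i-1}.$$
We have $s_i=(1+\rho_i)b+\alpha d_i$ and $(1-\alpha)s_{i-1}=(1+\rho_i-\alpha)b$.

The function $\bar\Delta_{i-1}-\Delta_i$ is affine with slope $v_i-\bar v_{i-1}=b+\hat m_i-s_{i-1}-o$. Using $\alpha\le\theta$ and $\Delta_i\ge0$, we obtain
$$\bar\Delta_i(x_i)-(1-\alpha)\bar\Delta_{i-1}(x)\le r_i-\langle\hat m_i,D_i\rangle+(1-\alpha)\langle\hat m_i-o,J\rangle-\rho_i\langle b,J\rangle.$$
The other three terms of $\Phi_i-(1-\alpha)\Phi_{i-1}$ sum to
$$\rho_i\langle b,J\rangle+\alpha\langle d_i,J-a_i\rangle+\frac{|J-a_i|^2-(1-\alpha)|a_i|^2}{2H}+\frac{\alpha^2H|d_i|^2}{2(1+\rho_i)}.$$
The relation $J=\alpha a_i+D_i$ gives
$$|J-a_i|^2-(1-\alpha)|a_i|^2=\frac{|D_i|^2-(1-\alpha)|J|^2}{\alpha}.$$
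Therefore
$$\begin{aligned}\Phi_i-(1-\alpha)\Phi_{i-1}\le{}&r_i+\alpha\langle\hat m_i-d_i,(1-\alpha)a_i-D_i\rangle+\tfrac12\alpha^2H|d_i|^2\\&+\frac{|D_i|^2}{2\alpha H}-(1-\alpha)\Big[\frac{|J|^2}{2\alpha H}+\langle o,J\rangle\Big].\end{aligned}$$

The term containing $a_i$ has mean zero. We also have
$$\alpha|\hat m_i-d_i||D_i|\le\tfrac12\alpha^2H|\hat m_i-d_i|^2+\frac{|D_i|^2}{2H},$$
$$-\frac{|J|^2}{2\alpha H}-\langle o,J\rangle\le\alpha H\big(|\nu_{i-1}|^2+|e_i-\bar e_{i-1}|^2\big).$$
Put $\Psi_i=\Phi_i+H|\nu_i|^2$. By (6),
$$\mathbb E\Psi_i\le(1-\alpha)\mathbb E\Psi_{i-1}+\mathbb E\Big[r_i+\tfrac32\alpha^2HU_i+\frac{|D_i|^2}{\alpha H}\Big]+\alpha(1-\alpha)H\,\mathbb E|e_i-\bar e_{i-1}|^2.$$
Since $h=16\alpha^2H$ and $16\alpha\le\theta/4$, the bracket is at most $h(\mathcal R_i-\frac{13}{32}U_i)$. The update formula for a weighted variance gives $\sum_{i\ge1}\pi_i(1-\alpha)|e_i-\bar e_{i-1}|^2=W_e$. Unrolling the recursion yields

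$$\frac{\mathbb E\Psi_n}H\le\pi_0\frac{\mathbb E\Psi_0}H+\alpha\sum_{i\ge1}\pi_i\,\mathbb E\big(16\mathcal R_i-\tfrac{13}2U_i\big)+\mathbb EW_e. \tag{7}$$

**The endpoints.** Let $E_0,\mathcal P_0$ refer to the initial call, and $E,\mathcal P$ to the final output. Since $|x_0|^2\ge\frac12H_0^2|s_0|^2-|x_0+H_0s_0|^2$,
$$\Phi_0=E_0-\frac{3|x_0|^2}{8H_0}\le2E_0-\frac H{32}|s_0|^2.$$
At the other end, $E\le\Phi_n+\frac12\rho_nH|s_n|^2\le\Phi_n+\eta H|s_n|^2$. By (6),
$$\mathbb E|\nu_n|^2\le\pi_0^2\,\mathbb E|\nu_0|^2+\alpha\sum_{i\ge1}\pi_i\,\mathbb EU_i.$$
Combining these bounds with (7) gives

$$\mathbb E\mathcal P\le\eta\mathbb E|s_n|^2+\pi_0\mathbb E\Big[\frac{E_0}{H_0}+2|\nu_0|^2-\frac{|s_0|^2}{32}\Big]+\alpha\sum_{i\ge1}\pi_i\mathbb E\big(16\mathcal R_i-\tfrac72U_i\big)+\mathbb EW_e. \tag{8}$$

**The variance of the means.** Start with the point 0 of weight $3\pi_0$. Add $s_0$ with weight $\pi_0$, and then the points $b_{i-1}+d_i$ with weights $\pi_i$. The successive weighted means are $b_0,b_1,\dots,b_n$.

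Adding a point of weight $\pi$ at distance $l$ from the current mean increases the sum of squared deviations by at most $\pi l^2$. Hence
$$W_m\le\sum_{i\ge0}\pi_i|m_i-b_n|^2\le2\pi_0(|s_0|^2+|\nu_0|^2)+2\sum_{i\ge1}\pi_iU_i.$$
Add $\tau/B$ times this to (8). Since $2\tau/B\le\frac72\alpha$ and $\eta+2\tau/B\le\frac1{32}$,
$$\mathbb E\Big[\mathcal P+\frac\tau BW_m\Big]\le\eta\mathbb E|s_n|^2+\pi_0\mathbb E(\mathcal P_0-\eta|s_0|^2)+16\alpha\sum_{i\ge1}\pi_i\mathbb E\mathcal R_i+\mathbb EW_e.$$
Under either hypothesis of the lemma, $16\alpha\,\mathbb E\mathcal R_i\le\tau\,\mathbb E\Gamma(\omega_i)$. Now apply (P) to the initial call, and use $\tau A\ge1$ and (4). This proves (P) for the output. ∎

## 4. Proof of Theorem 2

Take
$$\theta=\tfrac1{100},\quad \tau=40\delta^2,\quad \eta=\tfrac\tau4,\quad A=\tfrac1\tau,\quad B=10,\quad Z=1.$$
For small $\delta$, condition (3) holds and $4AB\delta^2=1$.

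A deterministic proximal routine has $s=m$. If it has size $2h$, it provides a step of size $h$: call it at the center $y$, and return its point as $x^+$ with $u=w=s$. Indeed, $r/h\le2\mathcal P-|s|^2$ and $|D|^2/h^2\le8|s|^2+16\mathcal P$. Therefore
$$\mathcal R\le3\mathcal P-\tfrac14|s|^2\le(\mathcal P-\eta|s|^2)/\tau\le\Gamma.$$

Lemma 6 with $\alpha=\tau/16$ now constructs deterministic proximal routines of every size. Their cost satisfies $Q(H)=1$ for $H\le2\eta/L$, and otherwise
$$Q(H)\le Q(H/4)+nQ(\tau^2H/8),\qquad n=O\big(\tau^{-1}\log(1/\tau)\big).$$
By induction, $Q(H)=O_\delta((LH)^p)$ for $LH\ge1$, provided $p\ge\frac12$ and $n(\tau^2/8)^p\le\frac12$. These conditions hold with $p=\frac12+O(\log\log(1/\tau)/\log(1/\tau))$.

Apply Lemma 5 with $H=2R^2/\varepsilon$. In the strongly convex case, take $H=8/\mu$. Each call then halves the squared distance to $x^*$, so $O(\log 2T)$ calls suffice. ∎

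## 5. Random audits and the proof of Theorem 1

Let $\theta\le1/100$ and let $C_1$ be a sufficiently large absolute constant. Set

$$Z=\theta^{-5},\quad \tau=\frac1{6Z},\quad \eta=\frac1{64},\quad A=C_1Z,\quad B=\frac{C_1}\theta. \tag{9}$$

These values satisfy (3). Write
$$\bar\theta=1-\theta,\qquad \theta'=\theta(2-\theta),\qquad q=(2-\theta)^2\bar\theta^2\in[3.8,4].$$
Constants hidden in $O(\cdot)$ in this section are absolute.

The next lemma nearly quadruples the step size while only slightly more than doubling the cost.

**Lemma 7.** A step of size $h'=qh$ can be built from two steps of size $h$ and one proximal call of size $H=Zh'/\theta'$, called the *audit*. To compute $x^+$ and $u$, the audit and the two outputs $w_i$ are needed only with probability $4/Z$.

*Proof.* Given $x,y$, define $z$ by $y=(1-\theta')x+\theta'z$. Put $k=\bar\theta^2h$ and
$$\lambda_1=\bar\theta/q,\qquad \lambda_2=1/q,\qquad t=1-\lambda_1-\lambda_2\in[0.48,0.5].$$
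A bar on a vector or certificate denotes the average over $i=1,2$ with weights $\lambda_i/(1-t)$. The construction is as follows.

1. Call the step at $(x,\ \bar\theta x+\theta z)$, obtaining $x_1,u_1,w_1,\omega_1$.
2. Call the step at $(x_1,\ \bar\theta x_1+\theta z-ku_1)$, obtaining $x_2,u_2,w_2,\omega_2$.
3. Call the audit at the center $z$ with the map $G-\bar w$, obtaining $x_3,s,\omega_3$.
4. Independently, let $\chi=Z/4$ with probability $4/Z$, and $\chi=0$ otherwise.

The outputs are
$$x^+=x_2,\qquad u=\bar u+\chi ts,\qquad w=\bar w+ts,\qquad \omega=\lambda_1\omega_1+\lambda_2\omega_2+t\omega_3.$$

Since $G$ is a fixed map, all these quantities are well-defined functions of the coins, whether or not they are computed. We compute $\bar w$ and run the audit only if $\chi\ne0$ or $w$ is requested.

Let $\mathcal P$ and $\nu=m_3-\bar w-s$ refer to the audit. Given the first two calls, $\nu$ has mean zero. Also $\mathbb E\chi=1$. Hence $\mathbb Eu=\mathbb Ew=\mathbb Em$.

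It remains to prove (S). Sums below run over $i=1,2$, while $W_e$ and $W_m$ refer to the three-part mixture $\omega$. Set
$$\bar U=|\bar u|^2+|\bar u-\bar m|^2,\qquad S=\sum\lambda_i\mathbb E\Big(U_i+\frac{|D_i|^2}{h^2}\Big),\qquad Y=\mathbb E|\bar w-\bar m|^2.$$

**The two steps.** For any certificate, any weight $\vartheta$, and any points with $y=(1-\vartheta)x+\vartheta z$ and $D=x^+-y$, we have
$$\Delta(x^+)-(1-\vartheta)\Delta(x)+\langle m,D\rangle=f(x^+)-(1-\vartheta)f(x)-\vartheta\ell(z)+\langle e,D\rangle.$$
Apply this identity to the two steps with $\vartheta=\theta$, and to the output with $\vartheta=\theta'\ge\theta$. Since $D=\bar\theta D_1+D_2-ku_1$, we get
$$\begin{aligned}r\le{}&\bar\theta r_1+r_2-k\langle m_2,u_1\rangle+t\theta'(\bar\ell-\ell_3)(z)\\&+\bar\theta\langle e-e_1,D_1\rangle+\langle e-e_2,D_2-ku_1\rangle.\end{aligned}$$
Conditional unbiasedness of the second step gives
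$$\mathbb E\Big[-k\langle m_2,u_1\rangle+\frac{h'\bar U}{2\bar\theta}\Big]=\frac{\bar\theta h}2\,\mathbb E(\bar\theta^2U_1+U_2).$$
All three mixture weights exceed $1/5$. Young's inequality applied to the error terms therefore yields

$$\mathbb E\Big[\frac r{h'}+\frac{\bar U}{2\bar\theta}\Big]\le\sum\lambda_i\mathbb E\Big[\frac{r_i}h+\frac{\bar\theta U_i}2\Big]+\frac{tZ}H\mathbb E(\bar\ell-\ell_3)(z)+\frac{\theta S}{40}+O(\theta^{-1})\mathbb EW_e. \tag{10}$$

The formula for $D$ gives $\mathbb E|D|^2/h'^2\le(3/q)S\le\frac45S$. Orthogonality of the martingale differences $w_i-m_i$ gives $Y\le\frac87\sum\lambda_i\mathbb E|w_i-m_i|^2$. Consequently,

$$\sum\lambda_i\mathbb E\Big[\frac{r_i}h+\frac{\bar\theta U_i}2\Big]+\frac{\theta\,\mathbb E|D|^2}{4h'^2}\le\sum\lambda_i\mathbb E\mathcal R_i-\frac{\theta S}{20}-7ZY. \tag{11}$$

**The audit.** We have $v_3-\bar v=s+o$ with $o=\nu+(\bar w-\bar m)-(e_3-\bar e)$. Since $\bar\ell(x_3)\le f(x_3)$,
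$$(\bar\ell-\ell_3)(z)\le\Delta_3(x_3)+\langle s+o,x_3-z\rangle.$$
By (5),

$$\frac1H\mathbb E(\bar\ell-\ell_3)(z)\le\mathbb E\big(3\mathcal P-\tfrac12|s|^2\big)+\tfrac92Y+O(1)\mathbb EW_e. \tag{12}$$

**Sampling.** We have
$$u-m=(\bar u-\bar m)-t(\bar w-\bar m+\nu)+(\chi-1)ts.$$
Use $\operatorname{Var}\chi\le Z/4$ and $|a+b|^2\le|a|^2/\bar\theta+|b|^2/\theta$ to obtain

$$\begin{aligned}\frac{\mathbb EU}2-\frac{\mathbb E\bar U}{2\bar\theta}&\le\frac{t^2}{2\theta}\big(\mathbb E|s|^2+Y+\mathbb E|\nu|^2\big)+\frac{t^2Z}4\mathbb E|s|^2\\&\le tZ\big(\tfrac14\mathbb E|s|^2+\mathbb E\mathcal P+Y\big).\end{aligned} \tag{13}$$

Also $w-m=(1-t)(\bar w-\bar m)-t\nu$, and the two terms are orthogonal in expectation. Thus

$$8Z\,\mathbb E|w-m|^2\le2.2ZY+tZ\,\mathbb E\mathcal P. \tag{14}$$

**Conclusion.** Combining (10)–(14) gives
$$\mathbb E\mathcal R\le\sum\lambda_i\mathbb E\mathcal R_i+tZ\,\mathbb E\big(5\mathcal P-\tfrac14|s|^2\big)-2ZY-\frac{\theta S}{40}+O(Z)\mathbb EW_e.$$
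We have $|m_i|^2\le2U_i$ for $i=1,2$, and $m_3=\bar m+(\bar w-\bar m)+s+\nu$. Hence
$$\mathbb EW_m=O\big(S+Y+\mathbb E|s|^2+\mathbb E\mathcal P\big).$$
None of the hidden constants so far depends on $C_1$. For $C_1$ large enough, it follows that
$$\mathbb E[\mathcal R+W_m/B]\le\sum\lambda_i\mathbb E\mathcal R_i+6tZ\,\mathbb E\big(\mathcal P-\tfrac1{48}|s|^2\big)+A\,\mathbb EW_e.$$
By (P) and $6Z\tau=1$, the middle term is at most $t\,\mathbb E\Gamma(\omega_3)$. Now (S) for the two steps and (4) give (S) for the output. ∎

### Proof of Theorem 1

**The recursion.** Use the single-query routines whenever they apply. Build larger steps by Lemma 7. Build larger proximal routines by Lemma 6, with
$$16\alpha=\min\Big\{\frac\theta4,\ \max\big\{\tau,\ 4\sqrt{h_0/H}\big\}\Big\}.$$
If $16\alpha>\tau$, the steps have size at most $h_0$, so Lemma 6 applies.

The *level* of a step of size $h$ is the least $j\ge0$ with $h\le q^jh_0$. The audit for a step of size $h'$ has size $H\le\theta^{-6}h'$. It uses steps of size at most $\max\{h_0,\tau^2H/16\}$, and $\tau^2H/16<h'/q$. These steps have lower level, so the recursion is well founded.

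**Cost.** Let $M$ be a large absolute constant, and assume $M\theta\le1$. Put $\sigma=2(1+M\theta)\le4$ and define $p$ by $q^p=\sigma$. Then $\frac12\le p\le\frac12+O(\theta)$.

We prove by induction that a step of level $j$ has the following expected costs:

- at most $\sigma^j$ queries to compute $x^+$ and $u$;
- at most $\frac12M\theta Z\sigma^{j-1}$ further queries to compute $w$.

This is clear for $j=0$. Assume it through level $j$, and consider a proximal call of size $H$ that uses only those levels. It consists of loops at the scales $H_k=4^{-k}H$.

There are $O(\log(1/\theta))$ loops with $16\alpha=\theta/4$, each costing $O(1/\theta)$. Any other loop makes $O(\sqrt{H_k/h})$ steps of size $h=\max\{h_0,\tau^2H_k/16\}$. Each such step costs at most $4(h/h_0)^p$. With $h_{\max}=\max\{h_0,\tau^2H/16\}$, the total is

$$O\Big(\theta^{-1}\log(1/\theta)+\sqrt{H/h_0}\,(h_{\max}/h_0)^{p-1/2}\Big), \tag{15}$$

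with a constant independent of $M$.

For the audit of a step of size $h'$ and level $j+1$, we have $h_{\max}\le h'$. So (15) is $O(\theta^{-3}\sigma^{j+1})$. For large $M$ this is at most $M^2\theta^2Z\sigma^{j-1}$. Computing $w$ therefore costs at most
$$M\theta Z\sigma^{j-1}+M^2\theta^2Z\sigma^{j-1}=\tfrac12M\theta Z\sigma^j.$$
Computing $x^+$ and $u$ costs at most
$$2\sigma^j+\frac4Z\cdot\tfrac12M\theta Z\sigma^j=\sigma^{j+1}.$$
This completes the induction.

**Choice of $\theta$.** Let $\theta_0=\min\{1/100,1/M\}$ and
$$\theta=\max\big\{(2C_1\delta)^{1/3},\ \theta_0/\log(eT)\big\}.$$
For $\delta\le\delta_0$ we have $\theta\le\theta_0$. By (9), $4AB\delta^2\le1$. Lemma 5 with $H=2R^2/\varepsilon$ gives the required accuracy. By (15), the expected cost is
$$O\big(\theta^{-1}\log(1/\theta)+T^p\big)=O\big(T^{1/2+O(\delta^{1/3})}\big).$$

Under strong convexity, replace $T$ by $\kappa$ in the choice of $\theta$, and restart with $H=8/\mu$. Each call halves the expected squared distance to $x^*$. ∎

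## 6. Proof of Theorem 3

Notation in Sections 6 and 7 is local. Normalize $L=1$ and $f^*=0$, and take $q\ge\frac12$. Put
$$g_k=\nabla f(x_k),\quad e_k=G(x_k)-g_k,\quad p_k=x_k-g_k,\quad F_k=f(x_k)-\tfrac12|g_k|^2.$$
Then $0\le F_k\le\frac\kappa2|g_k|^2$. The standard inequality
$$f(x_i)\ge f(x_j)+\langle g_j,x_i-x_j\rangle+\tfrac12|g_i-g_j|^2$$
for smooth convex functions [10, Theorem 2.1.5] becomes

$$F_i-F_j\ge\langle g_j,p_i-p_j\rangle. \tag{16}$$

Set $p_{-1}=x_0$, $F_{-1}=f(x_0)+\frac12|g_0|^2\le2f(x_0)$, and $D_k=p_k-p_{k-1}$. Then $\langle g_k,D_k\rangle\ge F_k-F_{k-1}$ for all $k\ge0$.

Write $(1-z)^\beta=1-\sum_{r\ge1}c_rz^r$. The coefficients $c_r$ are positive and decreasing. We bound the following sum from both sides:
$$I=\sum_{k=0}^Nq^{-k}\Big\langle g_k-\sum_{r=1}^kc_rq^rg_{k-r},\,D_k\Big\rangle.$$

**Lower bound.** For fixed $j$, inequality (16) and Abel summation give
$$\sum_{k=j+1}^Nc_{k-j}\langle g_j,D_k\rangle\le\sum_{k=j+1}^Nc_{k-j}(F_k-F_{k-1}).$$
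Hence $I\ge\sum_{k=0}^NW_k(F_k-F_{k-1})$, where
$$W_k=q^{-k}\Big(1-\sum_{r=1}^kc_rq^r\Big)=q^{-k}(1-q)^\beta+\sum_{r\ge1}c_{k+r}q^r.$$
Here $W_0=1$, $W_k>0$, and $W_{k+1}-W_k\le q^{-k-1}(1-q)^{1+\beta}$. Summing by parts gives

$$I\ge-2f(x_0)-\kappa(1-q)^{1+\beta}\sum_{k=0}^Nq^{-k}|g_k|^2. \tag{17}$$

**Upper bound.** For $k>N$, redefine $e_k=0$ and $g_k=\sum_{r=1}^kc_rq^rg_{k-r}$. Continue $x_k$ and $D_k$ by their linear recursions. Then $I$ equals the corresponding infinite sum.

Let $\rho=\sqrt q$, $w=1-\rho z$ and $\hat g(z)=\sum_k\rho^{-k}g_kz^k$. Define $\hat e$ and $\hat D$ in the same way. Since $w^\beta\hat g$ is a polynomial, these functions are analytic on the closed unit disc. They satisfy
$$\rho\hat D=-\eta zw^{-\beta}(\hat g+\hat e)-(\rho-z)\hat g.$$
In the normalized $L^2$ norm of the unit circle, $\|\hat e\|\le\delta\|\hat g\|$. Parseval's identity gives
$$\rho I\le-\Big(\min_{|z|=1}\operatorname{Re}\big[\eta z\bar w^\beta w^{-\beta}+\bar w^\beta(\rho-z)\big]-\eta\delta\Big)\|\hat g\|^2.$$

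On the circle, $|\arg w|\le\pi/2$ and $|1-z|\le2|w|$. Also $\rho-z=(w-(1-q))/\rho$. With $s=\sin(\pi\beta/2)$, it follows that
$$\operatorname{Re}(z\bar w^\beta w^{-\beta})\ge\cos\pi\beta-2|w|,$$
$$\operatorname{Re}\big(\bar w^\beta(\rho-z)\big)\ge\rho^{-1}|w|^\beta\big(s|w|-(1-q)\big)\ge\tfrac s2|w|^{1+\beta}-C_\beta(1-q)^{1+\beta}.$$

Let $\zeta=\cos\pi\beta-\delta>0$ and $\eta=\frac s4(\zeta/4)^\beta$. Considering $|w|\le\zeta/4$ and $|w|>\zeta/4$ separately shows that $2\eta|w|\le\frac12\eta\zeta+\frac s2|w|^{1+\beta}$.

Choose $c$ so small that $\max\{C_\beta,\kappa\}(1-q)^{1+\beta}\le\eta\zeta/8$. Then $I\le-\frac14\eta\zeta\|\hat g\|^2$. Together with (17), this gives
$$\sum_{k=0}^Nq^{-k}|g_k|^2\le\frac{16f(x_0)}{\eta\zeta},$$
which proves the strongly convex claim. The argument used (1) only at the iterates.

**The convex case.** Apply the method to $\varphi=f+\frac\mu2|\cdot-x_0|^2$, with oracle $G(x)+\mu(x-x_0)$ and $\kappa=1+L/\mu$. Let $x_\varphi$ minimize $\varphi$. Then $|\nabla f(x_\varphi)|\le\mu R$. Monotonicity of $\nabla f$ gives $|\nabla f(x)-\nabla f(x_\varphi)|\le|\nabla\varphi(x)|$. So the oracle error is at most $\delta|\nabla\varphi(x)|+\mu R$.

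Choose $\delta'\in(\delta,\cos\pi\beta)$ and use the parameters for $\delta'$. As long as $|\nabla\varphi|\ge\mu R/(\delta'-\delta)$, the error has relative size at most $\delta'$. By the claim just proved, some iterate among the first $O(\kappa^{1/(1+\beta)}\log2\kappa)$ has $|\nabla\varphi|=O(\mu R)$.

The iterate with the smallest oracle norm then also has $|\nabla\varphi|=O(\mu R)$. At that point,
$$f-f^*\le\frac{|\nabla\varphi|^2}{2\mu}+\frac{\mu R^2}2=O(\mu R^2).$$
Take $\mu$ to be a small multiple of $\varepsilon/R^2$, and choose $\beta$ with $1/(1+\beta)<p$. ∎

## 7. Proof of Theorem 4

Assume $x^*=0$ and $\nabla f(x)=Qx$ with $\mu I\preceq Q\preceq LI$. Let $\vartheta=\arcsin\delta$, and set
$$\vartheta'=\vartheta+\frac{\pi/2-\vartheta}{2\log(e\kappa)},\qquad \delta'=\sin\vartheta',\qquad \beta=1-\frac{2\vartheta'}\pi,$$
$$r=\frac12\Big(\frac{1-\delta'}{16\kappa}\Big)^{1/(1+\beta)},\qquad m=\frac{\beta r}2,\qquad \rho=1-m.$$
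Since $1/(1+\beta)=\gamma(\delta)+O(1/\log e\kappa)$, we have
$$m\ge c\kappa^{-\gamma(\delta)},\qquad \delta'-\delta\ge c/\log(e\kappa).$$
The constant $c$ depends only on $\delta$ and is absolute for $\delta\le\frac12$.

The method is
$$x_{k+1}=x_k-\sum_{j=0}^kb_jG(x_{k-j}),\qquad \sum_j b_jz^j=\frac{(2-\rho z)(1+r-\rho z)^{-\beta}}{12L}.$$

For $|z|\le1/\rho$, put $w=1-\rho z$, so that $\operatorname{Re}w\ge0$. Define
$$\Phi(z)=12L\,\frac{(w-m)(w+r)^\beta}{1-w^2}.$$
Its only pole in this disc is a simple pole at $z=0$. We claim that

$$|\Phi(z)+\lambda|\ge\delta'\lambda\qquad\text{for all }\lambda\in[\mu,L]. \tag{18}$$

If $|w|\ge1$, then $|\Phi|\ge2L$. If $|w|\le r$, then $|\Phi|\le16L(2r)^{1+\beta}=(1-\delta')\mu$. Both cases give (18).

Otherwise $r<|w|<1$, and by symmetry we may assume $\operatorname{Im}w\ge0$. Factor
$$\frac{\Phi}{12L}=\frac1{1/w-w}\cdot\Big(1-\frac mw\Big)\cdot(w+r)^\beta.$$
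The three factors have nonnegative arguments. These are bounded respectively by
$$\frac\pi2,\qquad \arcsin\frac m{|w|}\le\frac{\pi m}{2|w|},\qquad \beta\Big(\frac\pi2-\arctan\frac r{|w|}\Big)\le\frac{\beta\pi}2-\frac{\pi m}{2|w|}.$$
Thus $0\le\arg\Phi\le\pi-\vartheta'$, which proves (18).

Replace the oracle errors after time $N$ by zero. Let $g(z)$ and $e(z)$ be the generating functions of the gradients and the errors. The recursion gives
$$g=Q(\Phi I+Q)^{-1}\Big[\frac\Phi{1-z}\,x_0-e\Big].$$
By (18), the matrix factor is analytic on $|z|\le1/\rho$, has norm at most $1/\delta'$, and vanishes at 0. Hence $g$ is analytic on this disc.

On the circle $|z|=1/\rho$ we have $|\Phi/(1-z)|\le12L$. In its normalized $L^2$ norm, $\|e\|\le\delta\|g\|$ by Parseval's identity. Therefore $\delta'\|g\|\le12LR+\delta\|g\|$, and
$$|\nabla f(x_N)|\le\rho^N\|g\|\le\frac{12LR}{\delta'-\delta}\,e^{-mN}.\qquad∎$$

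## 8. Inexact proximal maps and open questions

The results also apply to proximal computations with no known residual. Let $F$ be proper, closed and convex, with a minimizer. Suppose a map $P$ satisfies
$$|P(y)-\operatorname{prox}_{\lambda F}(y)|\le\delta\,|y-\operatorname{prox}_{\lambda F}(y)|.$$
Then $G(y)=(y-P(y))/\lambda$ satisfies (1) for the Moreau envelope of $F$. The envelope is $1/\lambda$-smooth and has the same minimizers and minimum value as $F$. Theorems 1–3 therefore give accelerated rates for the envelope, with a constant relative tolerance and no summability assumption.

We have not determined the exact exponent for general smooth convex functions. Its excess over $\frac12$ lies between $\delta/(2\pi)$ and $C\delta^{1/3}$. We also do not know whether a deterministic method can match Theorem 1.
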